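\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}
\def\td{\mathrm d}\def\ovl{\overline}\def\wt{\widetilde}
\def\eps{\varepsilon}\def\w{\langle\eta\rangle}

\begin{document}

\title[On the rank of the drawdown]{On the rank of the drawdown of random walks and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drawdown $Y=\ovl X-X$ of a process $X$ is its distance from its running supremum. We obtain exact laws for the rank of the present drawdown within its own past, allowing arbitrary jumps of both signs. Let $X$ be a L\'evy process for which $0$ is regular for both half-lines, $L$ its local time at the supremum, and $A_t$ the time that $Y$ spends above $Y_t$ during $[0,t]$. Then $\E[L_t;A_t\le x]=\E[L_x]$ for $x\le t$. If $X$ is symmetric, then $A_t$ is independent of $L_t$, $\P(A_t\le x)=\sqrt{x/t}$, and the maximum drawdown occurs after the last supremum with probability $\log2$. These results are limits of identities for finitely many exchangeable increments, which are the counterparts for the drawdown of Sparre Andersen's equivalence principle and arcsine law. As an application we give model-free formulas for drawdown statistics of asset prices.
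\end{abstract}

\maketitle

\section{Introduction}

The \emph{drawdown process} of a real-valued process $X$ is $Y_t=\ovl X_t-X_t$, where $\ovl X_t=\sup_{s\le t}X_s$. A drawdown is often judged by comparison with those that preceded it. We study two such comparisons. The first is
\begin{equation}\label{eq:A}
A_t=\int_0^t I_{\{Y_s>Y_t\}}\,\td s,
\end{equation}
the time during which the drawdown was deeper than it is now. The second is the number $M_t$ of earlier excursions below the supremum that went deeper than the present excursion has gone. We show that for every symmetric L\'evy process that is not compound Poisson,
\begin{equation}\label{eq:intro1}
\P(A_t\le x)=\sqrt{x/t}\quad(0\le x\le t),\qquad \P(M_t=0)=\log 2 .
\end{equation}
Without symmetry, an exact law persists after weighting by the local time $L$ of $Y$ at zero:
\begin{equation}\label{eq:intro2}
\E[L_t;\,A_t\le x]=\E[L_x]\qquad(0\le x\le t).
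\end{equation}
This holds whenever $0$ is regular for both half-lines, and in particular for every L\'evy process of unbounded variation. All three formulas have exact versions for random walks with any given number of steps.

Explicit laws for drawdowns have mostly required the absence of jumps in one direction. Taylor~\cite{Taylor} and Lehoczky~\cite{Leh} treated diffusions. For completely asymmetric L\'evy processes, Mijatovi\'c and Pistorius~\cite{MP} expressed in terms of scale functions the joint law of six variables at the first drawdown of a given size. Later work on this class covers occupation times of the reflected process~\cite{SBM} and the joint law of the maximum drawdown and drawup~\cite{VA}. With jumps of both signs, results are available on the durations of drawdowns~\cite{LLZ}, but their depths lead to the two-sided exit problem, which has no closed-form solution in general. We show that this problem need not be solved in order to compare drawdowns with each other.

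The model for our results is the theory of Sparre Andersen~\cite{SA}. His equivalence principle states that, for exchangeable increments, the number of positive partial sums is distributed as the time of their maximum. For symmetric increments the common law is a discrete form of L\'evy's arcsine law, whatever the step distribution. Baxter~\cite{Bax62} showed that in the symmetric case the ranks of the first and the last partial sum have a distribution-free joint law; see also Hobby and Pyke~\cite{HP} and Imhof~\cite{Imhof}. The number and the ages of records are distribution-free as well~\cite{MZ,SV}. All these laws concern events determined by the relative order of the partial sums. A comparison of two drawdowns is not such an event, since it involves the increments over two different time intervals. To our knowledge, no distribution-free law for comparisons between different excursions was known. For Brownian motion the law of $A_t$ is accessible by the Feynman--Kac formula, and $\P(M_t>0)$ was computed by Lagnoux, Mercier and Vallois~\cite{LMV}. We claim no novelty for that special case.

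In the proofs we give different weights to the time spent below and above a level $a$, and vary $a$. This leads to a pair of linear equations with unknown coefficients. The idea of varying the length of the interval is classical: the equations are of the kind found by Kre\u{\i}n~\cite{Krein} for truncated convolution operators, and by Baxter~\cite{Bax61} for two-barrier problems. We use conserved quantities of these equations to integrate over $a$ without ever determining the coefficients. The calculation is done in a finite-dimensional algebra, so that it applies to the rearrangements of a fixed list of numbers, as in~\cite{SA,HP}.

Section~\ref{sec:prel} fixes the notation. The results are stated in Section~\ref{sec:main} and applied to models of asset prices in Section~\ref{sec:app}. Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}

Let $\xi=(\xi_1,\dots,\xi_n)$ be an exchangeable vector of real random variables. We call $\xi$ \emph{generic} if its components are almost surely linearly independent over $\mathbb Q$. This is the case if they are i.i.d.\ with an atomless law, or if they have a joint density. We call $\xi$ \emph{symmetric} if its law is also unchanged when any of its components changes sign. Put
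\[
S_0=0,\qquad S_k=\xi_1+\dots+\xi_k,\qquad Y_k=\max_{0\le i\le k}S_i-S_k .
\]
A \emph{record} is a time $k\ge0$ with $Y_k=0$. An \emph{episode} is a maximal set of consecutive times in $\{0,\dots,n\}$ on which the running maximum is constant. Its \emph{depth} is the largest value of $Y$ on it, and the \emph{current} episode is the one containing $n$. We consider the following variables:
\[
\begin{array}{ll}
Z_n&\text{the number of records in }\{0,\dots,n-1\},\\
N_n&\text{the number of }k\in\{1,\dots,n-1\}\text{ with }Y_k>Y_n,\\
M_n&\text{the number of episodes deeper than the current one.}
\end{array}
\]
This definition of $N_n$ applies when $Y_n>0$, in which case $Y_n$ is tied with no earlier value. When $Y_n=0$ we break ties at random: given $\xi$, we take $N_n$ uniform on $\{n-Z_n,\dots,n-1\}$. Thus $N_n+1$ is always the rank of $Y_n$, counted from the top, among $Y_1,\dots,Y_n$.

We write $u_j=4^{-j}\binom{2j}{j}$, and $[x^k]F$ for the coefficient of $x^k$ in a power series $F$. For i.i.d.\ increments with an atomless law, Sparre Andersen's identity (see \cite[XII.7]{Feller}) reads
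\begin{equation}\label{eq:SA}
\sum_{k\ge0}x^k\,\P(Y_k=0)=\exp\sum_{k\ge1}\frac{x^k}{k}\,\P(S_k>0),\qquad 0\le x<1.
\end{equation}
In the symmetric case it gives $\P(Y_k=0)=u_k$.

In continuous time, $X$ is a L\'evy process started at $0$ for which
\begin{equation}\label{eq:R}
0\text{ is regular for both }(-\infty,0)\text{ and }(0,\infty).
\end{equation}
This holds if $X$ has unbounded variation, and if $X$ is symmetric and not compound Poisson; see \cite[Ch.~VI]{Bertoin}. Episodes in $[0,t]$, their depths and $M_t$ are defined as above, with intervals in place of sets of consecutive times and suprema in place of maxima. Let $L$ be the local time of $Y$ at zero, normalised by $\E\int_0^\infty \mathrm e^{-t}\td L_t=1$.

We use the following case of a theorem of Chaumont and Doney \cite[Theorem 2]{CD}. Let $Y^{(n)}$ be the drawdown of the random walk $(X_{k/n})_{k\ge0}$, and let $\ell_n=\exp\sum_{k\ge1}k^{-1}\mathrm e^{-k/n}\P(X_{k/n}>0)$. Then $\ell_n\to\infty$ and
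\begin{equation}\label{eq:CD}
\sup_{s\le1}\Big|\ell_n^{-1}\#\{k\le ns:Y^{(n)}_k=0\}-L_s\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

\section{The rank of the drawdown}\label{sec:main}

\subsection{The equivalence principle}
The first result requires no symmetry.

\begin{theorem}\label{thm:eq}
Let $\xi$ be exchangeable and generic, and let $G$ be a bounded measurable function of $\xi$ that is invariant under permutations. Then
\begin{equation}\label{eq:eq}
\E\big[G\,Z_n\,I_{\{N_n=j\}}\big]=\E\big[G\,I_{\{Y_j=0\}}\big],\qquad 0\le j<n.
\end{equation}
\end{theorem}

\begin{remarks}
(i) For $G=1$, each side of \eqref{eq:eq} sums over $j$ to $\E[Z_n]$. Hence, under the measure biased by the number of records, $N_n$ has the law of a record time chosen uniformly at random.

(ii) For i.i.d.\ increments and $G=1$, the right-hand side does not depend on $n$. By \eqref{eq:SA} it is determined by the numbers $\P(S_k>0)$.

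(iii) The $Y_k$ are the successive waiting times in a single-server queue, and $Z_n$ is the number of busy periods started by the first $n$ customers. So \eqref{eq:eq} applies to every $GI/GI/1$ queue whose increments have an atomless law, at any load.
\end{remarks}

\subsection{The square-root law}
Under symmetry the weight $Z_n$ can be removed, because the joint law of $Z_n$ and $N_n$ is explicit.

\begin{theorem}\label{thm:sq}
(i) Let $\xi$ be symmetric and generic. For $1\le z\le n$ and $0\le j\le n-z$,
\begin{equation}\label{eq:sq}
\P(Y_n>0,\,Z_n=z,\,N_n=j)=2^{z-2n}\binom{2n-z}{n}\,\frac{u_j}{u_0+u_1+\dots+u_{n-z}} .
\end{equation}
(ii) Conversely, let $\xi_1,\xi_2,\dots$ be i.i.d.\ with an atomless law. If \eqref{eq:sq} holds with $j=0$ for all $n$ and $z$, then this law is symmetric.
\end{theorem}

\begin{remarks}
(i) For $z=1$ there is a single episode, the event depends only on the order of the partial sums, and \eqref{eq:sq} equals $u_j/(2n)$. This case is contained in Baxter's theorem~\cite{Bax62}. Its subcase $j=0$ was raised again as a conjecture in~\cite{MMS}.

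(ii) A strict inequality between drawdowns survives a small perturbation of the increments. For symmetric $\xi$ that is not generic, the number of $k$ with $Y_k>Y_n$ is therefore stochastically dominated by the $N_n$ of the generic case.
\end{remarks}

\subsection{The depths of the episodes}

\begin{theorem}\label{thm:depth}
Let $\xi$ be symmetric and generic.

(i) The joint law of the number of episodes, of which of them have depth zero, and of the relative order of the remaining depths depends only on $n$.

(ii) For $j\ge0$,
\begin{equation}\label{eq:M}
\P(Y_n>0,\,M_n=j)=\sum_{k=1}^n\frac1k\,[x^{k-1}]\frac{(1-\sqrt{1-x})^{2j}}{(2-x)^{j+1}} .
\end{equation}
In particular, the maximum drawdown is positive and is attained in the current episode with probability $\sum_{k=1}^n 1/(k2^k)$.

(iii) A new maximum drawdown is set at time $n$ with probability
\begin{equation}\label{eq:rec}
\P(Y_n>Y_k\text{ for }0\le k<n)=\int_0^{\pi/4}\big(\cos^{2n}\theta-\sin^{2n}\theta\big)\,\td\theta .
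\end{equation}
\end{theorem}

\begin{remarks}
Not every statistic determined by the order of the $Y_k$ is distribution-free. For $n=4$, a direct enumeration shows that the maximum drawdown is positive and attained at time $2$ with probability
\[
\tfrac{17}{96}-\tfrac1{16}\,\P\big(|\xi_1|+|\xi_2|<|\xi_4|<|\xi_3|\big).
\]
This depends on the law of $\xi$.
\end{remarks}

\subsection{L\'evy processes}

\begin{theorem}\label{thm:levy}
Let $X$ be a L\'evy process satisfying \eqref{eq:R}, and let $0\le x\le t$ with $t>0$.

(i) For every bounded measurable function $g$,
\[
\E\big[g(X_t)\,L_t\,I_{\{A_t\le x\}}\big]=\E\big[g(X_t)\,L_x\big].
\]

(ii) If $X$ is symmetric, then $A_t$ is independent of $L_t$ and $\P(A_t\le x)=\sqrt{x/t}$.

(iii) If $X$ is symmetric, then
\begin{equation}\label{eq:Mt}
\P(M_t=j)=\int_0^1\frac{2y(1-y)^{2j}}{(1+y^2)^{j+1}}\,\td y,\qquad j\ge0 .
\end{equation}
In particular $\P(M_t=0)=\log2$.
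\end{theorem}

\begin{remarks}
No scaling property, moment condition or transition density is assumed. As with the arcsine law, (ii) and (iii) hold at every fixed time.
\end{remarks}

\section{Application: drawdowns of asset prices}\label{sec:app}

Let a price be modelled as $P=P_0\exp(X)$, or as $P_0\exp(S)$ in discrete time. The relative drawdown $1-P/\ovl P=1-\mathrm e^{-Y}$ is an increasing function of $Y$. The results above therefore describe the ranks of relative drawdowns.

\subsection{A bound for arbitrary returns}
A drawdown that is extreme by historical standards is unlikely after many all-time highs, whatever the drift and the tails of the returns.

\begin{cor}
If the log-returns $\xi$ are exchangeable and generic, then $\P(Z_n\ge z,\,N_n<k)\le k/z$ for $1\le k,z\le n$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:eq}, $z\,\P(Z_n\ge z,\,N_n<k)\le\sum_{j<k}\P(Y_j=0)\le k$.
\end{proof}

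\subsection{Symmetric returns and stochastic volatility}

\begin{cor}
Let $X_t=X'_{T_t}$, where $X'$ is a symmetric L\'evy process that is not compound Poisson, and $T$ is an independent, continuous, strictly increasing process with $T_0=0$. Then $M_t$ has the law \eqref{eq:Mt}, and
\[
\P\Big(\int_0^tI_{\{Y_s>Y_t\}}\,\td T_s\le y\,T_t\Big)=\sqrt y,\qquad 0\le y\le1 .
\]
\end{cor}

\begin{proof}
The time change preserves the episodes and their depths, and it turns the integral into the variable \eqref{eq:A} for $X'$ at time $T_t$. Condition on $T$ and apply Theorem~\ref{thm:levy}.
\end{proof}

In each of these models the present drawdown lies in the worst $1\%$ of its own history, measured in the clock $T$, with probability $10\%$. For symmetric generic returns in discrete time, summing \eqref{eq:rec} shows that the expected number of new maximum drawdowns in $n$ steps is
\[
\tfrac\pi2(2n+1)u_n-2+O(2^{-n})\sim\sqrt{\pi n}.
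\]
This is about $26$ in a year of $250$ trading days.

\subsection{Example: the Carr--Wu model}
In the model of~\cite{CW}, whose drawdowns were analysed in~\cite{MP}, $X$ is a spectrally negative stable process of index $\alpha\in(1,2)$ with a drift. For any spectrally negative process of unbounded variation, \eqref{eq:R} holds and $\ovl X$ is a constant multiple of $L$. Theorem~\ref{thm:levy}(i) and Spitzer's formula for the expected supremum give
\[
\E\big[\ovl X_t;\,A_t\le x\big]=\E\big[\ovl X_x\big]=\int_0^x\E[X_s^+]\,\frac{\td s}{s}.
\]
When $X$ has zero mean, this equals $(x/t)^{1/\alpha}\,\E[\ovl X_t]$.

\section{Proofs}\label{sec:proofs}

\subsection{Words and jump equations}
Fix real numbers $b_1,\dots,b_n$ that are linearly independent over $\mathbb Q$. By averaging, it suffices to prove Theorem~\ref{thm:eq} when $G=1$ and $\xi$ is a uniform random permutation of these numbers. We call this the \emph{unsigned case}. Likewise, it suffices to prove Theorems~\ref{thm:sq}(i) and~\ref{thm:depth} when the permuted numbers are given independent fair signs. We call this the \emph{signed case}.

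A \emph{word} is a sequence $\eta=(\eta_1,\dots,\eta_m)$ with $0\le m\le n$, where $\eta_l=-b_{i_l}$ in the unsigned case, $\eta_l=\pm b_{i_l}$ in the signed case, and the indices $i_l$ are distinct. Its \emph{support} is $\{i_1,\dots,i_m\}$. In sums over words, $m$ always denotes the length and $\sigma_l=\eta_1+\dots+\eta_l$. By linear independence, no nonempty word has $\sigma_m=0$, and $|\sigma_m|$ determines the support. Words play the role of $-\xi$. Thus the drawdown of a word is given by $Y_0=0$ and $Y_l=(Y_{l-1}+\eta_l)^+$, and $Z_m$, $N_m$, $M_m$ are defined accordingly.

We work in the commutative algebra
\[
\mathcal A=\R[p,q,r][e_1,\dots,e_n]/(e_1^2,\dots,e_n^2),\qquad \eps=e_1+\dots+e_n .
\]
The \emph{weight} $\w$ of a word is $e_{i_1}\cdots e_{i_m}$ in the unsigned case and $2^{-m}e_{i_1}\cdots e_{i_m}$ in the signed case. The product of two weights is the weight of the concatenated word if the supports are disjoint, and is zero otherwise. So sums over words multiply like generating functions of independent pieces. The words of length $m$ have total weight $\eps^m$, and $\eps^n\ne0$. Consequently
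\begin{equation}\label{eq:extract}
\sum_\eta F(\eta)\w=\sum_m\gamma_m\eps^m\quad\text{with }\gamma_m\in\R[p,q,r]\quad\Longrightarrow\quad \E[F(-\xi)]=\gamma_n .
\end{equation}

Call a word \emph{open} if $\sigma_l>0$ for $1\le l\le m$; the empty word is open. Call it \emph{closed} if $\sigma_l>0$ for $1\le l<m$ and $\sigma_m<0$. Cutting a word at its records writes it uniquely as a succession of closed words followed by an open word, with one piece for each episode. For $\lambda\in\R[p,q]$ put
\[
h_\lambda=\sum_{\eta\text{ closed}}\lambda^{m-1}\w,\qquad v_\lambda=\sum_{\eta\text{ open}}\lambda^m\w .
\]
The decomposition gives
\begin{equation}\label{eq:ren}
\frac1{1-\lambda h_\lambda}=\sum_{\eta:\,Y_m=0}\lambda^m\w,\qquad \frac{v_\lambda}{1-\lambda h_\lambda}=\frac1{1-\lambda\eps}.
\end{equation}

Let $C$ be the finite set of values of $|\sigma_m|$ over nonempty words. For $a>0$ let $w_a(y)=pI_{\{0<y<a\}}+qI_{\{y>a\}}$. For $a\notin C$ define
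\begin{align*}
H(a)&=\sum_{\eta:\,\sigma_m<0}\w\prod_{l=1}^{m-1}w_a(\sigma_l),&
\wt H(a)&=\sum_{\eta:\,a+\sigma_m<0}\w\prod_{l=1}^{m-1}w_a(a+\sigma_l),\\
V(a)&=\sum_\eta\w\prod_{l=1}^{m}w_a(\sigma_l),&
\wt V(a)&=\sum_\eta\w\prod_{l=1}^{m}w_a(a+\sigma_l),
\end{align*}
and put $K=1-pH$. These functions are constant between consecutive points of $C$, and
\begin{equation}\label{eq:bd}
\begin{aligned}
&H=\wt H=h_q,\quad V=\wt V=v_q&&\text{for }a<\min C,\\
&H=h_p,\quad \wt H=0,\quad V=v_p&&\text{for }a>\max C.
\end{aligned}
\end{equation}
For $c\in C$ define
\[
\alpha(c)=\sum_{\eta:\,\sigma_m=c}\w\prod_{l=1}^{m-1}w_c(\sigma_l),\qquad
\beta(c)=\sum_{\eta:\,\sigma_m=-c}\w\prod_{l=1}^{m-1}w_c(c+\sigma_l).
\]
All words with $|\sigma_m|=c$ have the same support $J_c$. Hence $\alpha(c)$ and $\beta(c)$ are multiples of $e_{(c)}=\prod_{i\in J_c}e_i$, and $e_{(c)}^2=0$. In the signed case, the map $\eta\mapsto(-\eta_m,\dots,-\eta_1)$ shows that $\alpha=\beta$.

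Write $\Delta F=F(c+)-F(c-)$ for the jump of $F$ at $c$.

\begin{lem}\label{lem:jump}
At every $c\in C$,
\begin{equation}\label{eq:jump}
\begin{aligned}
\Delta H&=(p-q)\,\alpha\wt H,&\qquad \Delta\wt H&=-\beta K,\\
\Delta V&=(p-q)\,\alpha\wt V,& \Delta\wt V&=p\,\beta V .
\end{aligned}
\end{equation}
The right-hand sides are the same whether the functions are evaluated at $c-$ or at $c+$.
\end{lem}

\begin{proof}
The term of a word in any of the four sums can change at $c$ only if some partial sum of the word equals $\pm c$. In that case its support contains $J_c$. Every jump at $c$ is therefore a multiple of $e_{(c)}$. Since $e_{(c)}^2=0$, this proves the last assertion.

The term of $\eta$ in $H$ changes only if $\sigma_l=c$ for some $l<m$. There is at most one such $l$, and the factor attached to it changes from $q$ to $p$. Cut the word after $l$ letters. The first piece is a word counted in $\alpha(c)$. The second piece has support disjoint from $J_c$, so its term in $\wt H$ is the same at $c-$ and $c+$, and this term supplies the remaining factors. Words whose support meets $J_c$ contribute nothing to the product $\alpha\wt H$. Summing over words gives the equation for $\Delta H$. The same argument with $l\le m$ gives the equation for $\Delta V$.

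The term of $\eta$ in $\wt H$ changes only if $\sigma_l=-c$ for some $l\le m$. If $l=m$, the word is counted at $c-$ but not at $c+$. Such words contribute $-\beta$. If $l<m$, the factor attached to $l$ changes from $0$ to $p$, and the rest of the word supplies a term of $H$. Such words contribute $p\beta H$. Thus $\Delta\wt H=-\beta(1-pH)$. For $\wt V$, the factor attached to $l\le m$ changes from $0$ to $p$, and the rest of the word supplies a term of $V$.
\end{proof}

The product of two jumps at the same level is zero. Hence $\Delta$ obeys the product rule and the chain rule \emph{exactly}. This applies to polynomials, and also to formal power series in the nilpotent elements $\eps$, $H$, $\wt H$, $V-1$ and $\wt V-1$. In particular, if $F$ is one of the four functions and $\Gamma$ is such a series in $F$ and $\eps$, then
\begin{equation}\label{eq:int}
\sum_{c\in C,\;c<a}\Gamma(F)\,\Delta F=\int_{F(0+)}^{F(a)}\Gamma(y)\,\td y ,
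\end{equation}
where the integral is taken term by term.

We record two consequences. First,
\begin{equation}\label{eq:W}
p\wt HV+K\wt V=v_q\qquad\text{for all }a.
\end{equation}
Indeed, by \eqref{eq:jump} the jump of the left-hand side is
\[
-p\beta KV+p(p-q)\alpha\wt H\wt V-p(p-q)\alpha\wt H\wt V+p\beta KV=0,
\]
and by \eqref{eq:bd} its value for small $a$ is $v_q$. Second, a word with $Y_m=c>0$ and $Z_m=z$ consists of $z-1$ closed words followed by an open word with sum $c$. Of its values $Y_1,\dots,Y_{m-1}$, exactly $m-z$ are positive and $N_m$ exceed $c$. Therefore
\begin{equation}\label{eq:key}
\sum_{\eta:\,Y_m>0,\;Z_m=z}p^{\,m-z-N_m}q^{N_m}\w=\sum_{c\in C}\alpha H^{z-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:eq}}
By \eqref{eq:jump} and \eqref{eq:W},
\[
\Delta\Big(\frac VK\Big)=\frac{(p-q)\alpha(K\wt V+p\wt HV)}{K^2}=(p-q)\,v_q\,\frac\alpha{K^2}.
\]
Sum over $c$, divide by $v_q$, and use \eqref{eq:bd} and \eqref{eq:ren}. With $h=h_q$ we obtain
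\[
(p-q)\sum_c\frac\alpha{K^2}=\frac{1-q\eps}{(1-p\eps)(1-qh)}-\frac1{1-ph}
=\frac{(p-q)(\eps-h)}{(1-p\eps)(1-ph)(1-qh)} .
\]
The factor $p-q$ can be cancelled, because $\mathcal A$ is a free module over $\R[p,q,r]$. Since $K^{-2}=\sum_{z\ge1}z\,p^{z-1}H^{z-1}$, identity \eqref{eq:key} yields
\begin{equation}\label{eq:pos}
\sum_{\eta:\,Y_m>0}Z_m\,p^{\,m-1-N_m}q^{N_m}\w=\frac{\eps-h}{(1-p\eps)(1-ph)(1-qh)} .
\end{equation}

A nonempty word with $Y_m=0$ and $Z_m=z$ consists of $z$ closed words. Averaged over the tie-breaking, $Z_mp^{m-1-N_m}q^{N_m}$ equals $q^{m-z}\sum_{i=0}^{z-1}q^ip^{z-1-i}$. The total contribution of these words is
\[
\sum_{z\ge1}h^z\sum_{i=0}^{z-1}q^ip^{z-1-i}=\frac h{(1-ph)(1-qh)} .
\]
Adding this to \eqref{eq:pos}, we find that the sum over all nonempty words is
\[
\frac1{1-qh}\cdot\frac{\eps}{1-p\eps}=\sum_\eta\w\sum_{j<m}I_{\{Y_j=0\}}\,q^jp^{\,m-1-j}.
\]
The last equality follows from \eqref{eq:ren}, by cutting each word after $j$ letters. Comparing the coefficients of $q^jp^{n-1-j}e_1\cdots e_n$ proves \eqref{eq:eq}. \qed

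\subsection{Proof of Theorem~\ref{thm:sq}}
Steps (1) and (2) concern the signed case and prove (i). Step (3) proves (ii).

\emph{Step (1): a second conserved quantity.} Since $\alpha=\beta$, the jump of $2H-pH^2+(p-q)\wt H^2$ is
\[
2K(p-q)\alpha\wt H-2(p-q)\wt H\alpha K=0 .
\]
By \eqref{eq:bd}, the constant value of this expression equals both $2h_q-qh_q^2$ and $2h_p-ph_p^2$. So it depends on neither $p$ nor $q$, and it equals $2h_0=\eps$. Thus
\begin{equation}\label{eq:conic}
2H-pH^2+(p-q)\wt H^2=\eps,\qquad h_\lambda=\frac{1-\sqrt{1-\lambda\eps}}{\lambda},
\end{equation}
where the last expression is read as a power series in $\eps$.

\emph{Step (2): integration.} Let $\Theta(x,\varphi)$ be the unique formal power series without constant term that satisfies $2\Theta-p\Theta^2+(p-q)\varphi^2=x$. Then $H=\Theta(\eps,\wt H)$ by \eqref{eq:conic}. We also have $\alpha=-\Delta\wt H/K$, and $\wt H$ runs from $h_q$ to $0$. By \eqref{eq:int},
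\[
\sum_c\alpha H^{z-1}=\int_0^{h_q}\frac{\Theta(\eps,\varphi)^{z-1}}{1-p\,\Theta(\eps,\varphi)}\,\td\varphi .
\]
We substitute
\[
\varphi=y\,h_\lambda,\qquad \lambda=p(1-y^2)+qy^2,\qquad 0\le y\le1 .
\]
This is legitimate because every coefficient is a polynomial in $y$. The relation $2h_\lambda-\lambda h_\lambda^2=\eps$ shows that $\Theta(\eps,\varphi)=h_\lambda$ and that $\partial_\lambda h_\lambda=h_\lambda^2/(2(1-\lambda h_\lambda))$. Hence
\[
\frac{\td\varphi}{\td y}=h_\lambda+\frac{(\lambda-p)h_\lambda^2}{1-\lambda h_\lambda}=\frac{h_\lambda(1-ph_\lambda)}{1-\lambda h_\lambda},
\qquad
\sum_c\alpha H^{z-1}=\int_0^1\frac{h_\lambda^z}{\sqrt{1-\lambda\eps}}\,\td y .
\]
A standard expansion of the Catalan series gives
\[
[x^n]\frac{(1-\sqrt{1-x})^z}{\sqrt{1-x}}=2^{z-2n}\binom{2n-z}n .
\]
So \eqref{eq:extract} and \eqref{eq:key} imply, with $d=n-z$,
\[
\E\big[p^{\,d-N_n}q^{N_n};\,Y_n>0,\,Z_n=z\big]=2^{z-2n}\binom{2n-z}n\int_0^1\big(p(1-y^2)+qy^2\big)^d\,\td y .
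\]
The coefficient of $p^{d-j}q^j$ in the integral is
\[
\binom dj\int_0^1y^{2j}(1-y^2)^{d-j}\,\td y=\frac{d!}{2\,\Gamma(d+\frac32)}\cdot\frac{\Gamma(j+\frac12)}{j!}.
\]
These coefficients are proportional to $u_j$ and sum to one over $0\le j\le d$. This proves \eqref{eq:sq}.

\emph{Step (3): the converse.} Let $\mu_\pm$ be the restrictions to $(0,\infty)$ of the laws of $\pm\xi_1$. The case $n=z=1$ shows that both have mass $1/2$. By independence, as formal series in $x$,
\begin{equation}\label{eq:conv}
\sum_nx^n\,\P(Y_n>0,\,Z_n=z,\,N_n=0)=\int\rho(a)^{z-1}\,\nu(\td a).
\end{equation}
Here $\rho(a)$ is the generating function of the first record time after $0$, on the event that the first episode has depth less than $a$. The measure $\nu$ is the generating function of the initial paths without a further record that end at their deepest point, with depth in $\td a$. We have
\[
\nu=x\mu_-+O(x^2),\qquad \rho(a)=\frac x2+x^2g(a)+O(x^3),\qquad g(a)=\int_0^a\mu_+(y,\infty)\,\mu_-(\td y).
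\]
The series $\int(\rho-x/2)^k\,\td\nu$ is a combination of the series \eqref{eq:conv}, and its coefficient of $x^{2k+1}$ is $\int g^k\,\td\mu_-$. By the hypothesis and part (i), this moment has the same value as for a symmetric law, namely $\int_0^{1/2}(y/2-y^2/2)^k\,\td y$.

The function $g_0(a)=\int_0^a\mu_-(y,\infty)\,\mu_-(\td y)$ has these same moments under $\mu_-$. Thus $g$ and $g_0$ are bounded nondecreasing functions with the same law under $\mu_-$, and so they agree $\mu_-$-almost everywhere. It follows that $\mu_+(y,\infty)=\mu_-(y,\infty)$ for $\mu_-$-almost every $y$, and by continuity on the support of $\mu_-$. The two tails also agree at $0$ and $\infty$. On each gap of the support the tail of $\mu_-$ is constant, so by monotonicity they agree there too. Hence $\mu_+=\mu_-$. \qed

\subsection{Proof of Theorem~\ref{thm:depth}}
We work in the signed case and set $p=1$, $q=0$. Then $H(a)$ and $V(a)$ are the total weights of the closed and the open words of depth less than $a$. The total weights of those of depth exactly $c$ are $\Delta H$ and $\Delta V$. The function $\wt V(a)$ is the total weight of the words with all partial sums in $(-a,0)$, so a change of signs gives $\wt V=V$.

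Identities \eqref{eq:W} and \eqref{eq:conic} become $(K+\wt H)V=1$ and $K^2-\wt H^2=1-\eps$. Therefore
\begin{equation}\label{eq:KV}
1-H=K=\frac{1+(1-\eps)V^2}{2V}.
\end{equation}
By \eqref{eq:ren}, \eqref{eq:bd} and \eqref{eq:conic}, $V$ runs from $1$ to $(1-\eps)^{-1/2}$, and $1-h_1=\sqrt{1-\eps}$.

(i) The closed words of depth zero have total weight $\eps/2$, and the only open word of depth zero is the empty one. Positive depths of different episodes are distinct, by linear independence. So the total weight of the words with a prescribed pattern of depths is a power of $\eps/2$ times an iterated sum
\[
\sum_{c_1<\dots<c_k}\Delta F_1(c_1)\cdots\Delta F_k(c_k),\qquad F_i\in\{H,V\}.
\]
By \eqref{eq:KV}, each $F_i$ is a fixed power series in $V-1$ and $\eps$. Applying \eqref{eq:int} $k$ times turns the sum into a power series in $\eps$ whose coefficients do not depend on $b_1,\dots,b_n$. Now use \eqref{eq:extract}.

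(ii) Suppose the current episode has depth $c$. The closed words of smaller depth have weight $H$, and those of larger depth have weight $h_1-H$. Hence
\[
\sum_{\eta:\,Y_m>0}r^{M_m}\w=\sum_c\frac{\Delta V}{1-H-r(h_1-H)}=\sum_c\frac{\Delta V}{(1-r)K+r\sqrt{1-\eps}} .
\]
We apply \eqref{eq:KV} and \eqref{eq:int}, and substitute first $y=\sqrt{1-\eps}\,V$ and then $x=1-y^2$. The sum becomes
\[
\frac1{1-\eps}\int_{\sqrt{1-\eps}}^1\frac{2y\,\td y}{1+y^2-r(1-y)^2}=\frac1{1-\eps}\int_0^\eps\frac{\td x}{2-x-r(1-\sqrt{1-x})^2}.
\]
The coefficient of $r^j\eps^n$ is the right-hand side of \eqref{eq:M}.

(iii) By \eqref{eq:key}, the words that end with a new maximum drawdown have total weight $\sum_c\alpha/K$. Since $\Delta V=\alpha V$, identities \eqref{eq:KV} and \eqref{eq:int} give
\[
\sum_c\frac\alpha K=\int_1^{(1-\eps)^{-1/2}}\frac{2\,\td y}{1+(1-\eps)y^2}
=\frac\pi{2\sqrt{1-\eps}}-\int_0^1\frac{2\,\td y}{1+(1-\eps)y^2}.
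\]
The first term is $\int_0^{\pi/2}(1-\eps\sin^2\theta)^{-1}\td\theta$. With $y=\tan\theta$, the last integral is $2\int_0^{\pi/4}(1-\eps\sin^2\theta)^{-1}\td\theta$. Taking the coefficient of $\eps^n$ gives \eqref{eq:rec}. \qed

\subsection{Proof of Theorem~\ref{thm:levy}}
After a linear change of time we may take $t=1$. In this proof $Z_n$, $N_n$ and $M^{(n)}$ refer to the walk $(X_{k/n})_{k\le n}$.

\emph{Step (1): absence of ties.} Under \eqref{eq:R}, $X$ has a Gaussian part or an infinite L\'evy measure. So $X_s$ has an atomless law for $s>0$ \cite[Theorem 27.4]{Sato}, and the increments of the walk are generic.

By duality, $Y_s$ has the law of $-\inf_{[0,s]}X$. By regularity, this infimum almost surely equals $\inf_{[\delta,s]}X$ for some rational $\delta>0$. For fixed $\delta$ the latter is the sum of $X_\delta$ and an independent variable. Hence $Y_s$ has an atomless law, and in particular $Y_1>0$ almost surely. For $s<1$ we have
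\[
Y_1=\max\{Y_s-(X_1-X_s),\,Y'\},
\]
where $Y'$ is independent of $Y_s$ and has the law of $Y_{1-s}$. Thus $\P(Y_s=Y_1)=0$. By Fubini's theorem, almost surely $Y_s\ne Y_1$ for almost every $s$.

\emph{Step (2): convergence of $N_n$ and $Z_n$.} For any $\delta>0$, the interval $[0,1)$ splits into finitely many half-open intervals on each of which $X$ oscillates by less than $\delta$. For large $n$, every $s\le k/n$ with $s<1$ shares its interval with a grid point $i/n$, $i\le k$. Therefore
\begin{equation}\label{eq:unif}
0\le Y_{k/n}-Y^{(n)}_k=\ovl X_{k/n}-\max_{i\le k}X_{i/n}\longrightarrow0\quad\text{uniformly in }k\le n .
\end{equation}
By right-continuity, Step (1) and dominated convergence, almost surely $Y^{(n)}_n>0$ for large $n$ and $N_n/n\to A_1$.

By \eqref{eq:CD}, $Z_n/\ell_n\to L_1$ in probability. Identity \eqref{eq:SA} at $x=\mathrm e^{-1/n}$ gives $\E[Z_n]\le\mathrm e\,\ell_n$. The records form a renewal process, so $\E[Z_n^2]\le2(\E[Z_n])^2$. Hence the sequence $Z_n/\ell_n$ is uniformly integrable.

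\emph{Step (3): proof of (i) and (ii).} Let $f$ be continuous on $[0,1]$. Theorem~\ref{thm:eq} with $G=g(X_1)$ gives
\[
\E\Big[g(X_1)\frac{Z_n}{\ell_n}f\Big(\frac{N_n}n\Big)\Big]=\E\Big[g(X_1)\frac1{\ell_n}\sum_{j<n}f\Big(\frac jn\Big)I_{\{Y^{(n)}_j=0\}}\Big].
\]
By Step (2) and \eqref{eq:CD}, we may pass to the limit and obtain
\[
\E[g(X_1)L_1f(A_1)]=\E\Big[g(X_1)\int_0^1f\,\td L\Big].
\]
Since $f$ is arbitrary, (i) follows.

If $X$ is symmetric, then $\E[Z_n]=\sum_{k<n}u_k=O(\sqrt n)$, so $Z_n/n\to0$ in probability. By Theorem~\ref{thm:sq}, given $Z_n$ and the event $\{Y^{(n)}_n>0\}$, the law of $N_n$ is proportional to $u_j\sim(\pi j)^{-1/2}$ on $\{0,\dots,n-Z_n\}$. For bounded continuous $F$ it follows that
\[
\E[F(L_1)f(A_1)]=\lim_n\E\big[F(Z_n/\ell_n)f(N_n/n);\,Y^{(n)}_n>0\big]=\E[F(L_1)]\int_0^1\frac{f(x)}{2\sqrt x}\,\td x .
\]
This proves (ii).

\emph{Step (4): convergence of the depths.} For rationals $0\le s_1<s_2<s_3\le1$, the difference $\sup_{[s_2,s_3]}X-\ovl X_{s_1}$ is the sum of $X_{s_2}-X_{s_1}$ and an independent variable. So it is almost surely nonzero. Consequently $Y$ is bounded away from zero on each compact subset of an episode that contains neither its left endpoint nor a right endpoint smaller than $1$.

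Fix $0<\delta<Y_1$. Only finitely many episodes have depth greater than $\delta$, because $X$ rises by more than $\delta$ between the deep points of any two of them. For such an episode, let $J$ be the smallest interval containing all its times with $Y_s>\delta$. If $J$ extends to an endpoint of the episode, then the limit of $Y$ at that endpoint from within $J$ is at least $\delta$. Moreover, $J$ cannot contain a right endpoint smaller than $1$, since an episode continues past any time at which $Y>0$. Hence $\inf_JY>0$.

By \eqref{eq:unif}, for large $n$ the grid points of each $J$ lie in a single episode of the walk. Different intervals $J$ give different episodes of the walk, since they carry different values of $\ovl X$. At all other grid points $Y^{(n)}\le\delta$. By \eqref{eq:unif} and right-continuity, the depth of the episode of the walk attached to $J$ converges to the depth of the corresponding episode of $X$. The current episode is among these. It follows that $M^{(n)}=M_1$ for large $n$, provided that no earlier episode has the same depth $D$ as the current one.

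It remains to exclude such a tie. Let $\gamma$ be the left endpoint of the current episode. Almost surely $\gamma<1$, since $Y_1>0$ and $X$ is continuous at $1$. If $Y_\gamma=0$, then $D>Y_\gamma$. If $Y_\gamma>0$, then $\gamma$ is a jump time of $X$. By regularity and the strong Markov property at the jump times, $X$ then falls below $X_\gamma$ immediately, so again $D>Y_\gamma$. Hence there are rationals $\gamma<s_1<s_2<1$ with
\[
D=\sup_{[s_2,1]}Y=Y_{s_1}-(X_{s_2}-X_{s_1})-\inf_{s\in[s_2,1]}(X_s-X_{s_2}).
\]
For fixed $s_1$ and $s_2$, the right-hand side has an atomless conditional law given the path up to time $s_1$. The positive depths of the episodes in $[0,s_1]$ form a countable set determined by that path. So a tie has probability zero.

\emph{Step (5): proof of (iii).} The power series in \eqref{eq:M} has nonnegative coefficients. By Step (4) and monotone convergence,
\[
\P(M_1=j)=\lim_n\P\big(Y^{(n)}_n>0,\,M^{(n)}=j\big)=\int_0^1\frac{(1-\sqrt{1-x})^{2j}}{(2-x)^{j+1}}\,\td x .
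\]
The substitution $x=1-y^2$ gives \eqref{eq:Mt}. \qed

\end{document}
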